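# Hyperbolicity and big representations of fundamental groups: a short proof via differential algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a complex normal quasi-projective variety whose fundamental group has a big and Zariski dense representation in a semisimple group. Cadorel, Deng and Yamanoi proved that every Galois conjugate of $X$ is strongly of log general type and pseudo Picard hyperbolic. We give a shorter proof. The Nevanlinna theory of semi-abelian varieties, to which they devote a separate paper, is replaced by one argument in a differential field, whose analytic inputs are Jensen's formula and the lemma on the logarithmic derivative. A local computation with one-forms replaces the theorem of Campana–Păun.

## 1. Introduction

### 1.1. Hyperbolicity and big representations

Conjectures of Green–Griffiths and Lang predict that a variety of general type has a proper closed subset containing all its entire curves and all its subvarieties that are not of general type. Varieties with a rich fundamental group form one of the few classes for which this is known.

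A representation $\varrho$ of $\pi_1(X)$ is *big* if $\varrho(\mathrm{Im}[\pi_1(V^{\rm norm})\to\pi_1(X)])$ is infinite for every positive-dimensional closed subvariety $V$ through a very general point of $X$. For projective $X$ and semisimple monodromy, Mok [Mok92] and Zuo [Zuo96] began the study of hyperbolicity in this setting. Yamanoi [Yam10] proved the degeneracy of entire curves, and Campana–Claudon–Eyssidieux [CCE15] proved that $X$ is of general type; see also [Bru22]. The general statement is due to Cadorel, Deng and Yamanoi.

**Theorem A** ([CDY25b, Theorem A]). *Let $X$ be a complex normal quasi-projective variety, $G$ a complex semisimple group, and $\varrho:\pi_1(X)\to G(\mathbb C)$ a big representation with Zariski dense image. For every $\sigma\in\mathrm{Aut}(\mathbb C/\mathbb Q)$, the conjugate variety $X^\sigma$ has a proper Zariski closed subset $Z$ with the following properties.*

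1. *Every closed subvariety of $X^\sigma$ not contained in $Z$ is of log general type.*
2. *Every holomorphic map $f:\mathbb D^*\to X^\sigma$ with $f(\mathbb D^*)\not\subset Z$ extends across the origin, as a map to any projective compactification of $X^\sigma$. In particular, $Z$ contains all entire curves.*

The purpose of this paper is to give a simpler proof of Theorem A.

### 1.2. The simplifications

As in [Zuo96, Yam10, CDY25b], each simple factor of $G$ gives either a variation of Hodge structure or an unbounded $p$-adic representation. The latter gives a ramified cover of $X$ mapping to a semi-abelian variety. At this point [CDY25b] calls on the main theorems of its companion paper [CDY25a], which build on [NWY13, Yam15]. We prove the following directly instead; the terms are defined in §2.3.

**Theorem B** (= Theorem 3.1). *Let $\Sigma$ be a smooth variety of log general type, $A$ a semi-abelian variety, and $(q,a):\Sigma\to S\times A$ a generically finite morphism. There is a proper closed subset of $\Sigma$ containing every transcendental curve $g$ that has small ramification and for which $T_{q\circ g}$ is small.*

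When $S$ is a point, this is essentially [CDY25a, Theorem A]. An ultraproduct turns a Zariski dense family of curves into a single generic point, so the exceptional set requires no separate construction. We use no jet spaces and quote no second main theorem.

There are two further simplifications.

- Log general type descends from the cover to $X$ by a local computation (Proposition 4.3). In [CDY25b] this step uses the theorem of Campana–Păun [CP19].
- All simple factors are treated together. This removes the Shafarevich maps, the induction on the number of factors, and Fujino's addition theorem. The unbounded representations come from a single non-integral trace (Proposition 5.1).

The substantial results we quote are stated in §2. Like [CDY25b], we use pluriharmonic maps to buildings, Mochizuki's work, and the hyperbolicity of period images. The algebraicity of period images takes the place of the Shafarevich map. No statement of [CDY25a, CDY25b] is assumed.

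### 1.3. Relation to earlier work

In §3, Step 2 is Kolchin's argument on primitive extensions [Klc73]; Buium [Bui92] brought differential algebra to problems of this kind. Step 4 is a version of the proximity estimate of [NWY02]. The auxiliary polynomial in Step 5 follows the idea of Yamanoi's estimate in codimension two [Yam04]. On tori, derivations with small coefficients are used in [CZ08, GSW21]. Ultraproducts of fields with heights appear in [BH22].

Several arguments are adapted from [Yam10, CDY25a, CDY25b] and are proved again here. They are the treatment of Galois conjugates, the use of normal subgroups on the spectral cover, the sets $\Xi_\alpha$, the estimate of ramification, and the use of entire curves to control subvarieties.

**Convention and notation.** Varieties are irreducible and quasi-projective. A morphism is *generically finite* if it is so onto its image. A singular variety is of log general type if a desingularization is, and a point is of log general type. Modifications are proper and birational. A $p$-adic field is a finite extension of $\mathbb Q_p$. Variations of Hodge structure (VHS) are polarized.

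## 2. Preliminaries and notation

### 2.1. Fundamental groups and Kodaira dimension

We use the following standard facts; see [Kol95].

- A dominant morphism of normal varieties induces a map on $\pi_1$ whose image has finite index. For a desingularization this map is onto.
- If $F$ is a component of a general fibre of a morphism from a smooth variety $X$, then the image of $\pi_1(F)$ is normal in $\pi_1(X)$.

By the first fact, bigness can be tested on desingularizations of subvarieties, and it is preserved by dominant generically finite pull-back.

Logarithmic one-forms on a smooth variety are exactly the pull-backs of invariant forms by its quasi-Albanese map. The log Kodaira dimension $\bar\kappa$ is invariant under finite étale covers [Iit77].

**Theorem 2.1** ([Kaw81, Theorem 28], [MPT23]; see also [Fuj24]). *Let $F$ be a smooth variety with $\bar\kappa(F)=0$ and a generically finite morphism to a semi-abelian variety. Then a dense open subset of $F$ is isomorphic to $B\setminus W$, where $B$ is semi-abelian and $W$ is closed of codimension at least two.*

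**Lemma 2.2.** *Let $\Sigma$ be smooth and not of log general type. Let $(q,a):\Sigma\to S\times A$ be generically finite, with $A$ semi-abelian and $\overline{q(\Sigma)}$ of log general type. Then a smooth modification of $\Sigma$ has a fibration whose very general fibre $F$ has the following properties:*

- *$\dim F>0$, the image $q(F)$ is a point, and $\pi_1(F)$ is abelian;*
- *almost every point of $F$ lies on an entire curve in $F$ on which $a$ is non-constant.*

*Proof.* After modifications we may assume that $S$ is smooth and $q$ is dominant. Choose a wedge product $\omega$ of invariant one-forms on $A$ that restricts to a non-zero top form on the general fibre of $q$. If $\Psi\ne0$ is a log $l$-canonical form on $S$, then $q^*\Psi\wedge(a^*\omega)^{\otimes l}$ is a non-zero log $l$-canonical form on $\Sigma$. The ratios of these forms generate $\mathbb C(S)$. Hence $\bar\kappa(\Sigma)\ge0$, and $q$ contracts the general fibres of the log Iitaka fibration.

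Theorem 2.1 applies to a very general fibre $F$, so $\pi_1(F)$ is a quotient of $\pi_1(B)$. Fix $0\neq v\in\mathrm{Lie}\,B$. The set $W+\exp(\mathbb Cv)$ has measure zero. So for almost every $b\in B$, the curve $b+\exp(zv)$ avoids $W$ and is not contracted by $a$. ∎

### 2.2. Hodge theory and harmonic maps

**Theorem 2.3.** *Let $X$ be a smooth variety.*

1. [Moc06, Theorem 10.5]. *Every point of $\mathrm{Hom}(\pi_1(X),\mathrm{GL}_n(\mathbb C))$ is joined by a path to the monodromy of a $\mathbb C$-VHS.*
2. [Sim92, Theorem 5], [LS18, Proposition 7.1 and Lemma 7.2]. *Suppose that an irreducible representation has algebraic integer traces and that all its Galois conjugates underlie $\mathbb C$-VHS. Then it is a complex direct factor of a $\mathbb Z$-VHS.*
3. [BBT23, Theorem 1.1]. *The period map $X\to\Gamma\backslash\mathcal D$ of a $\mathbb Z$-VHS, with $\Gamma$ arithmetic, is a dominant morphism to a quasi-projective variety followed by a closed analytic immersion.*
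4. *Suppose that $X$ carries a VHS with generically immersive period map. Then $X$ is of log general type* [BC20], *and every holomorphic map $\mathbb D^*\to X$ with Zariski dense image extends across the origin* ([Den23, Theorem 1.4] with the extension criterion of [DLSZ24]).

The references for (2) take $X$ compact, but their construction does not use this. One realizes the representation and its invariant hermitian form over a CM field, restricts scalars, and shifts Hodge types to fix the signs. The invariant lattice comes from [Bas80].

**Theorem 2.4** ([GS92], [BDDM22, Theorem A and Proposition 4.4]; see also [DM26, Theorems A and C]). *Let $X=\overline X\setminus D$, with $\overline X$ smooth projective and $D$ a simple normal crossing divisor. Let $\tau:\pi_1(X)\to H(K)$ be Zariski dense, where $H$ is a connected semisimple group over a $p$-adic field $K$.*

*There is a locally Lipschitz, $\tau$-equivariant pluriharmonic map $u$ from $\widetilde X$ to the Bruhat–Tits building of $H$. Outside a closed set of measure zero, $u$ locally takes values in an apartment. Let $u_1,\dots,u_m$ be its components there, taken in orthonormal coordinates and in all their Weyl translates. Then the elementary symmetric functions of the holomorphic forms $\partial u_j$ extend to sections of $\mathrm{Sym}^k\Omega_{\overline X}(\log D)$.*

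### 2.3. Nevanlinna theory

A *curve* in a variety $\Sigma$ is a holomorphic map $g:Y\to\Sigma$, where $Y$ is a connected Riemann surface with a proper holomorphic map $z:Y\to\{|z|>1/2\}$. Write $\phi'=d\phi/dz$, and let $\langle\cdot\rangle_r$ be the mean over $\{|z|=r\}\subset Y$ for the measure $d\arg z$. For an effective divisor or a closed discrete set $E$, and for a meromorphic function $\phi$, put
$$N(r,E)=\frac1{\deg z}\int_1^r\deg\big(E\cap\{1\le|z|\le t\}\big)\frac{dt}t,$$
$$m(r,\phi)=\langle\log^+|\phi|\rangle_r,\qquad T(r,\phi)=m(r,\phi)+N(r,(\phi)_\infty).$$
Jensen's formula gives $T(r,1/\phi)=T(r,\phi)+O(\log r)$.

Fix a projective embedding of $\Sigma$. Let $T_g(r)$ be the maximum of the $T(r,g_i/g_j)$ over the homogeneous coordinates of $g$ that are not identically zero. If a rational function $\psi$ is regular at some point of $g(Y)$, then $T(r,\psi\circ g)=O(T_g(r)+\log r)$.

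We call $g$ *transcendental* if $\log r=o(T_g(r))$. This holds if some $\psi\circ g$ is a function of $z$ with an essential singularity at infinity, since such a function takes some value infinitely often near infinity.

A function of $r$ is *small* if, for every $\varepsilon>0$, it is at most $\varepsilon T_g(r)$ outside a set of finite measure. The curve has *small ramification* if $N(r,\mathrm{div}\,dz)$ is small.

We recall the classical lemma on the logarithmic derivative, with its usual proof.

**Lemma 2.5.** *For $\phi\not\equiv0$ one has $m(r,\phi'/\phi)=O(\log^+T(r,\phi)+\log r)$ outside a set of finite measure. If $\omega$ is a logarithmic one-form on a smooth variety $\Sigma$ and $g$ is a transcendental curve in $\Sigma$, then $m(r,g^*\omega/dz)$ is small.*

*Proof.* Put $\lambda=\log|\phi|+(1+\log^2|\phi|)^{1/2}$, so that $0\le\lambda\le1+2\log^+|\phi|$. The Laplacian of $\lambda$ is
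$$\rho=|\phi'/\phi|^2(1+\log^2|\phi|)^{-3/2}$$
minus $4\pi$ times the polar divisor of $\phi$. By Jensen's formula,
$$\int_1^r\frac{dt}t\int_1^t\langle\rho\rangle_s\,s\,ds\le2T(r,\phi)+O(\log r).$$
A non-negative increasing function $w$ satisfies $w'\le(1+w)^2$ outside a set of finite measure. Applying this twice bounds $\log(1+\langle\rho\rangle_r)$ by $O(\log^+T(r,\phi)+\log r)$. The first assertion now follows from the concavity of the logarithm and the inequality
$$2\log^+|\phi'/\phi|\le\log(1+\rho)+3\log(1+|\log|\phi||).$$

For the second, cover a normal crossing compactification of $\Sigma$ by finitely many compact sets, on each of which $\omega=\sum b_i\,d\psi_i/\psi_i$. Here the $b_i$ are bounded, and the $\psi_i$ are rational functions invertible there away from the boundary. Apply the first assertion to the $\psi_i\circ g$. ∎

## 3. Holomorphic curves and differential algebra

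**Theorem 3.1** (= Theorem B). *Let $\Sigma$ be smooth and of log general type. Let $(q,a):\Sigma\to S\times A$ be generically finite, with $A$ semi-abelian. Call a curve $g$ in $\Sigma$* admissible *if it is transcendental, has small ramification, and $T_{q\circ g}$ is small. Then all admissible curves lie in a proper closed subset $\Xi\subsetneq\Sigma$.*

*Proof.* Suppose not. For each proper closed subset $Z\subset\Sigma$, choose an admissible curve $g_Z$ not contained in $Z$. On the set of all such $Z$, choose an ultrafilter containing $\{Z:Z\supset Z_0\}$ for every $Z_0$. The phrase "almost all $g$" refers to this ultrafilter. Thus any given proper closed subset contains almost no $g$.

*Step 1. A differential field.* Let $\mathcal M$ be the ultraproduct of the fields of meromorphic functions on the sources $Y_g$, with the derivation $\phi\mapsto\phi'$. Its field of constants $\mathcal C$ is an ultrapower of $\mathbb C$, hence algebraically closed. Any finite set of identities in $\mathcal M$ holds on almost all $Y_g$.

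Call a family $(w_g(r))_g$ *negligible* if, for every $\varepsilon>0$, almost all $g$ satisfy $w_g(r)\le\varepsilon T_g(r)$ outside a set of finite measure. Families of small functions are negligible, and $(T_g)_g$ is not. Put
$$\mathcal K=\{\phi\in\mathcal M:\ T(r,\phi)\text{ is negligible}\}.$$
This is a field containing $\mathcal C$. It is algebraically closed in $\mathcal M$, because a root $\phi$ of a monic polynomial with coefficients $c_i$ satisfies $T(r,\phi)\le\sum T(r,c_i)+O(1)$. It is stable under derivation, by Lemma 2.5 and the smallness of the ramification.

The curves define a point $\xi\in\Sigma(\mathcal M)$ over the generic point of $\Sigma$, with $q(\xi)\in S(\mathcal K)$. Put $x=a(\xi)$ and $L=\mathcal K(x)$. Let $F\subset\Sigma_{\mathcal K}$ and $V\subset A_{\mathcal K}$ be the Zariski closures of $\xi$ and $x$. They are geometrically integral, and $\mathcal K(F)=\mathcal K(\xi)$ is finite over $\mathcal K(V)=L$. Their common dimension $d$ is positive, since otherwise $\xi\in\Sigma(\mathcal K)$ and $T_g$ would be negligible.

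For each $\psi\in L$ there is a constant $c$ such that $T(r,\psi)\le cT_g(r)$ up to a negligible term. By Lemma 2.5, $m(r,\psi'/\psi)$ is then negligible if $\psi\neq0$.

*Step 2. The variety $V$ is a torsor.* Let $\omega$ be an invariant one-form on $A$. The function $(a\circ g)^*\omega/dz$ has poles bounded by $\mathrm{div}\,dz$, so it defines an element of $\mathcal K$ by Lemma 2.5. These elements are the coordinates of an invariant vector field $v\in\mathrm{Lie}(A)\otimes\mathcal K$, the velocity of $x$.

Let $\overline A$ be an equivariant projective compactification of $A$. On $\overline A_{\mathcal K}$, let $\partial$ be the derivation that differentiates coefficients, and put $\delta=\partial+v$. The chain rule reads $h(x)'=(\delta h)(x)$. Hence the ideal of $\overline V$ is $\delta$-stable, and $\delta$ induces the derivation $'$ on $L$.

**Claim 3.2.** *There is a semi-abelian subvariety $B\subset A$ such that $V$ is a $B$-torsor and every $\delta$-stable closed subscheme $W\subset\overline A_{\mathcal K}$ is $B$-invariant.*

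*Proof of the claim.* Translation by $x$ on $\overline A_L$ satisfies $\partial\circ t_x^*=t_x^*\circ\delta$. So the ideal of $W_L-x$ is $\partial$-stable.

Such an ideal is defined over $\mathcal C$. Indeed, fix a $\mathcal C$-basis of the coordinate ring of an affine open subset of $\overline A_{\mathcal C}$. The ideal is spanned by its elements of minimal support in this basis, normalized to have one coefficient equal to $1$. The derivative of such an element has smaller support, so it vanishes. Therefore
$$W_L=x+(W_0)_L\qquad\text{for some }W_0\subset\overline A_{\mathcal C}.\tag{3.1}$$

In particular $V_L=x+B_L$, where $B\subset A_{\mathcal C}$ is integral and contains $0$. For $c\in B(\mathcal C)$ we have $x+c\in V(L)$. As $x$ is generic in $V$, this gives $V+c=V$, and hence $B+c=B$. So $B$ is a semi-abelian subvariety. It is the closure of its torsion points, so it is defined over $\mathbb C$.

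Translation by $c$ induces an automorphism of $L/\mathcal K$ sending $x$ to $x+c$. Applying it to (3.1) gives $W_0+c=W_0$. This proves the claim. ∎

*Step 3. A function $\phi\notin\mathcal K$.* The image of $\xi$ under $b:\Sigma\to S\times A/B$ is a $\mathcal K$-point over the generic point of $\overline{b(\Sigma)}$. The fibre of $b$ over it is thus a base change of the generic fibre. It is smooth, and its components are of log general type, because a big divisor stays big on general fibres. Its dimension is at most $\dim B=d$, since $(q,a)$ is generically finite. So $F$ is one of its components.

Let $v_1,\dots,v_d$ be a basis of $\mathrm{Lie}\,B$, and let $\Omega$ be the dual volume form on $V$. Since $F$ is of log general type and $d>0$, it has a log pluricanonical form
$$\Theta=\phi\,\Omega^{\otimes l}\qquad\text{with }\phi\in\mathcal K(F)\setminus\mathcal K.$$
We reach a contradiction by showing that $T(r,\phi)$ is negligible.

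*Step 4. The function $\phi$ is controlled by the number of its poles.* Choose an effective Cartier divisor $H$ on $\overline V$ such that $\phi$ is integral over $V\setminus H$. Let $J$ be the ideal sheaf generated by all $\delta^jh$, where $h$ is a local equation of $H$. It is $\delta$-stable and non-zero. By Claim 3.2 it is $B$-invariant, hence trivial on $V$.

Replace $\overline V$ by the blow-up of $J$. This is again a projective compactification of $V$, and both $\delta$ and the action of $B$ extend to it. Now locally $J=(e)$ and $h=es$, with $\delta e\in(e)$. The functions $s$ define an effective Cartier divisor $D$, equal to $H$ on $V$. Since the $\delta^j(es)$ generate $(e)$, we have locally
$$1\in(s,s',s'',\dots).\tag{3.2}$$

Let $V'$ be the normalization of $\overline V$ in $\mathcal K(F)$. The group $B$ preserves each boundary divisor of the normalization of $\overline V$, so the $v_i$ are logarithmic vector fields there. They lift to logarithmic vector fields at every prime divisor of $V'$ over $\overline V\setminus V$. Since $\Theta$ has at most logarithmic poles along any divisor,
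$$\phi=\Theta\big((v_1\wedge\dots\wedge v_d)^{\otimes l}\big)\ \text{ is regular at the prime divisors of $V'$ over }\overline V\setminus V.\tag{3.3}$$
As $V'$ is normal, $\phi$ is therefore integral over $\overline V\setminus D$.

Embed $\overline V$ in a projective space so that $D$ has an equation $s_i$ on each standard chart $U_i=\{X_i\ne0\}$. To do so, write $\mathcal O(D)$ as a difference of two very ample bundles and use the Segre embedding. Then $\phi$ is integral over $\mathcal O(U_i)[1/s_i]$. By (3.2), $1/s_i$ is an $\mathcal O(U_i)$-linear combination of the $s_i^{(j)}/s_i$. Each of these is zero or a product of logarithmic derivatives.

So for each $i$, the function $\phi$ satisfies a monic equation whose coefficients are polynomials over $\mathbb Z$ in the $X_j/X_i$ and in a finite set $\mathcal F$. This set consists of elements of $\mathcal K$ and logarithmic derivatives of elements of $L$.

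At each $y\in Y_g$, some chart has all its coordinates of modulus at most $1$, and in particular holomorphic. Write $\mathrm{ord}^-$ for the order of a pole. There is then a constant $c$ such that, for almost all $g$,
$$\log^+|\phi(y)|\le c+c\sum_{\psi\in\mathcal F}\log^+|\psi(y)|,\qquad\mathrm{ord}_y^-\phi\le c\sum_{\psi\in\mathcal F}\mathrm{ord}_y^-\psi.$$
A logarithmic derivative has a pole of order at most $1+\mathrm{ord}_y\,dz$, and its proximity function is negligible by Step 1. Let $P_g$ be the set of poles of $\phi$ on $Y_g$, without multiplicities. We obtain
$$T(r,\phi)\le c'\,N(r,P_g)+\text{negligible}.\tag{3.4}$$

*Step 5. The poles are negligible.* Put $P=\coprod_gP_g$, and call a subset $E\subset P$ negligible if $N(r,E\cap P_g)$ is. By (3.4), it remains to prove that $P$ is negligible.

Suppose it is not. Choose an ultrafilter on $P$ that contains no negligible set. Let $R\subset\mathcal K(F)$ consist of the functions that are holomorphic at almost all points of $P$ for this ultrafilter. Then:

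- $R$ is a valuation ring, whose maximal ideal $\mathfrak m$ consists of the functions vanishing at almost all points;
- $\mathcal K\subset R$ and $\phi\notin R$;
- $R$ is stable under derivation, since the ramification points form a negligible set;
- $R$ has a centre on $F$, since one member of a finite affine cover of $\Sigma$ contains $g(y)$ for almost all $(g,y)\in P$.

Let $W$ be the closure of the centre of $R$ on $\overline V$. It is a proper subvariety, because $R\ne\mathcal K(F)$.

*Case 1: $W$ has codimension one.* Then $R$ is the local ring of a prime divisor of $V'$. By (3.3), $W$ meets $V$. So $W$ is not $B$-invariant, and by Claim 3.2 it is not $\delta$-stable. A uniformizer $t$ of $\mathcal O_{V,W}$ therefore has a unit as its derivative. Derivation maps $\mathfrak m^2$ into $\mathfrak m$, so $t\notin\mathfrak m^2$.

Thus $V'\to\overline V$ is unramified at this divisor, and $\Omega$ does not vanish there. The form $\Theta$ is regular there, since $R$ has a centre on the smooth variety $F$. Hence $\phi\in R$, a contradiction.

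*Case 2: $W$ has codimension at least two.* We may assume $\mathcal O(U_0)\subset R$. Put $I=\mathcal O(U_0)\cap\mathfrak m$ and fix finitely many generators of $I$. Let $E\subset P$ be the set where all $X_j/X_0$ are holomorphic and these generators vanish. It belongs to the ultrafilter, so it is not negligible. Every element of $I$ vanishes on $E$ outside a negligible subset.

Let $Q_n\subset\mathcal O(U_0)$ be the space of polynomial functions of degree at most $n$, and put
$$Q_n^j=\{s\in Q_n:\ s,s',\dots,s^{(j-1)}\in I\}.$$
By the Leibniz rule, $Q_n^j$ is a $\mathcal K$-subspace on which $s\mapsto s^{(j)}|_W$ is $\mathcal K$-linear. The same rule shows that $s^{(j)}(X_0/X_i)^n$ agrees on $W$ with $\big(s\,(X_0/X_i)^n\big)^{(j)}$, which is regular on $U_i$. So $s^{(j)}|_W$ is a section of $\mathcal O_W(n)$, and
$$\dim Q_n^j/Q_n^{j+1}\le h^0(W,\mathcal O_W(n))=O(n^{d-2}),$$
uniformly in $j$. On the other hand, $\dim Q_n$ grows like $n^d$.

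For any positive integer $M$ we can therefore find $n$ and $0\ne s\in Q_n^{Mn}$. This function vanishes to order at least $Mn$ on $E$ outside a negligible subset. Up to negligible terms,
$$Mn\,N(r,E\cap P_g)\le T(r,s)\le n\sum_jT(r,X_j/X_0)\le nc\,T_g(r),$$
where $c$ is independent of $M$. So $E$ is negligible, a contradiction. ∎

## 4. Hyperbolicity and multivalued one-forms

Following [CDY25b], we isolate the geometric structure that the representation will provide.

**Property 4.1.** The smooth variety $X$ carries the following data.

1. A morphism $q:X\to S$ such that $\overline{q(V)}$ is of log general type for every closed subvariety $V\subset X$, and $q\circ f$ extends across the origin for every holomorphic $f:\mathbb D^*\to X$.
2. A finite cover $\Sigma_0\to X$ with $\Sigma_0$ normal, and a desingularization $\Sigma\to\Sigma_0$. Write $p:\Sigma\to X$ for the composite and $a:\Sigma\to A$ for the quasi-Albanese map. We require that $\Sigma$ be of log general type and that $(q\circ p,a)$ be generically finite.
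3. Finitely many non-zero sections $\alpha$ of $p^*\Omega_X$, called *roots*, which are logarithmic as one-forms on $\Sigma$. Let $Z_\alpha$ be the zero set of $\alpha$ as a section of $p^*\Omega_X$. We require that $\Sigma_0\to X$ be étale at the image of every point outside $\bigcup Z_\alpha$.

We assume this property throughout the section.

### 4.1. The exceptional set

A root $\alpha$ comes from an invariant form on $A$, which we also call $\alpha$. Let $A_\alpha$ be the quotient of $A$ by the largest semi-abelian subvariety on which $\alpha$ vanishes, and let $a_\alpha:\Sigma\to A_\alpha$ be the induced map.

An invariant form that vanishes on a subvariety $W$ also vanishes on the group generated by $W-W$. Hence
$$\alpha\text{ vanishes on no positive-dimensional subvariety of }A_\alpha.\tag{4.1}$$
In particular $a_\alpha(Z_\alpha)$ is finite. Since $a_\alpha$ is non-constant, $\Xi_\alpha=a_\alpha^{-1}(a_\alpha(Z_\alpha))$ is a proper closed subset of $\Sigma$.

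Let $\Xi$ be given by Theorem 3.1. Let $\Xi'$ be the locus where $p$ is not étale or $(q\circ p,a)$ is not quasi-finite. Put
$$Z=p\Big(\Xi\cup\Xi'\cup\bigcup_\alpha\Xi_\alpha\Big)\subsetneq X.$$

### 4.2. Extension of punctured discs

**Proposition 4.2.** *Every holomorphic map $f:\mathbb D^*\to X$ not contained in $Z$ extends across the origin.*

*Proof.* View $f$ as defined on $\{|z|>1/2\}$, and suppose that it does not extend at infinity. Let $Y$ be the normalization of a component of the pull-back of $\Sigma_0$ by $f$. Then $f$ lifts to a transcendental curve $g:Y\to\Sigma$ not contained in $\Xi$, and $T_{q\circ p\circ g}=O(\log r)$.

The ramification points of $Y$ have bounded order and lie in the sets $g^{-1}(Z_\alpha)$. To contradict Theorem 3.1, it suffices to show that each $N(r,g^{-1}(Z_\alpha))$ is small.

*Case 1: $g^*\alpha\not\equiv0$.* The function $g^*\alpha/dz$ is the pairing of $\alpha\circ g$ with $f'$. It is therefore holomorphic and vanishes on $g^{-1}(Z_\alpha)$. Lemma 2.5 and Jensen's formula give the assertion.

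*Case 2: $g^*\alpha\equiv0$.* Let $W$ be the Zariski closure of the image of $h=a_\alpha\circ g$, and put $d=\dim W$. If $d=0$, then $g$ misses $Z_\alpha$, because it is not contained in $\Xi_\alpha$. So assume $d>0$. It suffices to show that $N(r,h^{-1}(o))$ is small for each point $o\in W$.

Let $t$ be the local primitive of $\alpha$ that vanishes at $o$. By (4.1), it vanishes on no branch of $W$. Hence
$$\dim\mathcal O^{\rm an}_{W,o}/\big((t)+\mathfrak m_o^k\big)=O(k^{d-1}).$$
The polynomial functions of degree at most $n$ on an affine neighbourhood of $o$ in $W$ form a space whose dimension grows like $n^d$. For any $M$ and large $n$, one of them, $s\ne0$, lies in $(t)+\mathfrak m_o^{Mn}$.

Near each point of $h^{-1}(o)$ we have $t\circ h\equiv0$, so $s\circ h$ vanishes there to order at least $Mn$. Thus
$$Mn\,N(r,h^{-1}(o))\le T(r,s\circ h)+O(\log r)\le nc\,T_g(r)+O(\log r),$$
with $c$ independent of $M$. This proves the assertion. ∎

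### 4.3. Descent of positivity

**Proposition 4.3.** *Every closed subvariety $V\subset X$ not contained in $Z$ is of log general type.*

*Proof.* Take a component of $p^{-1}(V)$ that dominates $V$. Choose desingularizations $\Sigma_1$, $V_1$ and $S_1$ of this component, of $V$ and of $\overline{q(V)}$, with morphisms
$$\Sigma_1\xrightarrow{\ \varpi\ }V_1\xrightarrow{\ q\ }S_1$$
that extend to normal crossing compactifications. The map $\varpi$ is proper and generically finite. We keep the same names for forms pulled back to $\Sigma_1$.

*Step 1. The variety $\Sigma_1$ is of log general type.* Otherwise Lemma 2.2 gives an entire curve in $\Sigma$, not contained in $\Xi$, which is contracted by $q\circ p$ but not by $a$. It is transcendental, since every morphism $\mathbb A^1\to A$ is constant. This contradicts Theorem 3.1.

*Step 2. Reduction to a vanishing statement.* Let $E_1,\dots,E_m\subset\Sigma_1$ be the ramification divisors of $\varpi$ that are not contracted, with indices $e_j$. Write $\mathsf K$ for log canonical divisors on the compactifications. Then
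$$\mathsf K_{\Sigma_1}=\varpi^*\mathsf K_{V_1}+E'+\sum_j(e_j-1)\overline E_j,$$
where $E'$ is effective and contracted by $\varpi$. For each $i$ we shall find $l$ and a non-zero log $l$-canonical form $\Theta$ on $\Sigma_1$ such that
$$\mathrm{ord}_{E_j}\Theta\ge l(e_j-1)\ \text{ for all }j,\text{ with strict inequality for }j=i.\tag{4.2}$$

This suffices. The product of these forms shows that a multiple of $\varpi^*\mathsf K_{V_1}+E'$ is linearly equivalent to $\sum\overline E_j$ plus an effective divisor. By Step 1, $\varpi^*\mathsf K_{V_1}+E'$ is then big. Contracted divisors add no sections, so $\mathsf K_{V_1}$ is big.

By Property 4.1(3), each $E_j$ maps into some $Z_\alpha$. This root is non-zero as a form on $\Sigma_1$. Otherwise $a_\alpha$ would contract $\Sigma_1$ by (4.1), and $\Sigma_1$ would map into $\Xi_\alpha$.

*Step 3. The local computation.* Choose a maximal set of roots $\alpha_1,\dots,\alpha_k$ that are linearly independent modulo $\Omega_{S_1}$ at the generic point of $\Sigma_1$. Complete them to a basis of $\Omega_{\Sigma_1/S_1}$ at that point by invariant forms on $A$, and let $\omega$ be the wedge product of the added forms. For a non-zero log $l$-canonical form $\Psi$ on $S_1$, put
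$$\Theta=\Psi\wedge(\alpha_1\wedge\dots\wedge\alpha_k\wedge\omega)^{\otimes l}\ne0.$$

Fix $E=E_j$, its index $e$, and a root $\alpha$ attached to it in Step 2. At a general point of $E$, choose coordinates in which $\varpi(w,z_2,\dots)=(w^e,z_2,\dots)$, and put $z_1=w^e$. Let $\beta$ be a local generator of the canonical bundle of $S_1$. The form
$$\theta=\beta\wedge\alpha_1\wedge\dots\wedge\alpha_k$$
is a holomorphic section of $\varpi^*\Omega^\bullet_{V_1}$. By maximality, $\alpha\wedge\theta=0$.

The closed form $\alpha$ has a local primitive $t\not\equiv0$ that vanishes on $E$. At a general point of $E$, it is a positive power of $w$ times a unit. Put $\lambda=dt/t$ and $\zeta=w\,\partial_w=e\,z_1\partial_{z_1}$. Contracting the identity $\lambda\wedge\theta=0$ with $\zeta$ gives
$$\lambda(\zeta)\,\theta=e\,w^e\,\lambda\wedge\iota_{\partial_{z_1}}\theta.\tag{4.3}$$
Here $\lambda(\zeta)$ is a unit, $\lambda$ has a simple pole, and $\iota_{\partial_{z_1}}\theta$ is holomorphic. So $\theta$, as a form on $\Sigma_1$, is divisible by $w^{e-1}$. This gives the weak inequalities in (4.2), whatever choices were made.

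It remains to make the inequality strict at the given $E$. Suppose first that $\alpha$ is non-zero modulo $\Omega_{S_1}$, and choose $\alpha_1=\alpha$. Then $\theta$ vanishes along $E$ as a section of $\varpi^*\Omega^\bullet_{V_1}$, and (4.3) gains a factor $w$.

Otherwise $t$ is locally constant on the general fibres of $\Sigma_1\to S_1$. Since $t|_E=0$ and $t\not\equiv0$, the divisor $E$ does not dominate $S_1$. As $S_1$ is of log general type, we can choose $\Psi$ vanishing on the image of $E$. ∎

## 5. Unbounded representations and variations of Hodge structure

Call a subgroup of $\pi_1(X)$ *virtually normal* if it is normal in a subgroup of finite index. The use of traces in the next proof goes back to Tits [Tit72] and Bass [Bas80].

**Proposition 5.1.** *Let $X$ be smooth, $G$ a connected simple adjoint group, and $\varrho:\pi_1(X)\to G(\mathbb C)$ Zariski dense. View $G$ in $\mathrm{SL}_n$ by the adjoint representation. Then one of the following holds.*

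- **(H)** *$\varrho$ is a complex direct factor of a $\mathbb Z$-VHS.*
- **(U)** *There are a $p$-adic field $K$ and a representation $\tau:\pi_1(X)\to\mathrm{SL}_n(K)$ such that $\tau(\Upsilon)$ is absolutely irreducible and unbounded for every virtually normal $\Upsilon$ with $\varrho(\Upsilon)\ne1$.*

*Proof.* Consider the irreducible components of the $\mathbb Q$-scheme $\mathrm{Hom}(\pi_1(X),\mathrm{SL}_n)$ that contain $\varrho$. The generic point of each is a representation $\tau$ over a finitely generated field $k$.

*Case 1: some trace $t$ of some such $\tau$ is not an algebraic integer.* Embed $\mathbb Q(t)$ in some $\overline{\mathbb Q}_p$ so that $|t|>1$. Since $\mathbb Q_p$ has infinite transcendence degree, this embedding extends to $k$, with image in a $p$-adic field $K$. Then $\tau$ is unbounded.

Let $\Upsilon$ be normal in a subgroup $\Gamma'$ of finite index, with $\varrho(\Upsilon)\neq1$. As $G$ is simple, $\varrho(\Upsilon)$ is Zariski dense, so it spans the matrix algebra by Burnside's theorem. Spanning is an open condition, so $\tau(\Upsilon)$ spans $M_n(K)$.

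If $\tau(\Upsilon)$ were bounded, its $\mathcal O_K$-span would be a lattice in $M_n(K)$ stable under conjugation by $\tau(\Gamma')$. Then $\|\tau(\gamma)\|\,\|\tau(\gamma)^{-1}\|$ would be bounded on $\Gamma'$. Both factors are at least $1$, so $\tau$ would be bounded. This proves (U).

*Case 2: all these traces are algebraic integers.* Then so are the traces of $\varrho$, and every trace function is locally constant on the complex points of these components.

Let $\varrho'$ be a Galois conjugate of $\varrho$. It lies on exactly the same components, so all nearby representations have the same character. As $\varrho'$ is irreducible, its conjugacy class is open and closed in $\mathrm{Hom}(\pi_1(X),\mathrm{SL}_n(\mathbb C))$.

By Theorem 2.3(1), there is a path $\varrho_s$ in $\mathrm{Hom}(\pi_1(X),\mathrm{GL}_n(\mathbb C))$ from $\varrho_0=\varrho'$ to a $\mathbb C$-VHS $\varrho_1$. Take the continuous family of characters $\chi_s$ with $\chi_0=1$ and $\chi_s^n=\det\varrho_s$. The path $\varrho_s\otimes\chi_s^{-1}$ stays in the conjugacy class of $\varrho'$. Since $\varrho_1$ preserves a non-degenerate hermitian form, $\chi_1$ is unitary. So $\varrho'\cong\varrho_1\otimes\chi_1^{-1}$ underlies a $\mathbb C$-VHS, and Theorem 2.3(2) gives (H). ∎

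## 6. Proof of Theorem A

*Step 1. Reductions.* We may assume $\dim X>0$. Both conclusions descend from a desingularization. They also descend from a finite étale cover, since $\bar\kappa$ is unchanged and a punctured disc lifts after a substitution $z\mapsto z^k$. In particular, we may assume that $X$ is smooth.

Embed $G$ in some $\mathrm{GL}_n$. By Cassels [Cas76], a finitely generated field of characteristic zero embeds in some $\mathbb Q_p$ so that finitely many given non-zero elements become units. Hence there is an isomorphism $\mathbb C\cong\overline{\mathbb Q}_p$ under which $\varrho$ takes values in $\mathrm{GL}_n(\mathbb Z_p)$. Then $\varrho$ extends continuously to the étale fundamental group of $X$, which is also that of $X^\sigma$. By restriction we obtain a representation of $\pi_1(X^\sigma)$.

For any morphism $V\to X$ with $V$ smooth, the images of $\pi_1(V)$ and $\pi_1(V^\sigma)$ have conjugate $p$-adic closures. For $V=X$ the closures are equal. So the new representation is big and Zariski dense in $G$, and we may assume $\sigma=\mathrm{id}$.

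After passing to a finite étale cover and dividing by the centre, we may also assume that $G=\prod G_i$, with each $G_i$ connected, simple and adjoint. Apply Proposition 5.1 to each component $\varrho_i$ of $\varrho$. This labels each index $i$ as being of type (H), with a VHS $\mathbb V_i$, or of type (U), with a representation $\tau_i$.

Tensoring with constant Hodge structures, we give all the $\mathbb V_i$ the same weight. After a further finite étale cover, $\bigoplus\mathbb V_i$ has monodromy in a torsion-free arithmetic group $\Gamma$, and each $\tau_i$ has connected Zariski closure. That closure is an irreducible subgroup of a special linear group, hence semisimple.

By Propositions 4.2 and 4.3, it now suffices to establish Property 4.1.

*Step 2. The period map.* Theorem 2.3(3), applied to $\bigoplus\mathbb V_i$, gives a morphism $q:X\to S\subset\Gamma\backslash\mathcal D$. If no index is of type (H), take $S$ to be a point. Since $\Gamma$ is torsion-free, the local system is pulled back from $S$. So each $\varrho_i$ of type (H) is trivial on the fibres of $q$.

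For a closed subvariety $V\subset X$, a desingularization of $\overline{q(V)}$ carries a VHS with generically immersive period map. Theorem 2.3(4) now gives Property 4.1(1). For the statement about $f:\mathbb D^*\to X$, take $V$ to be the Zariski closure of its image.

*Step 3. The spectral cover.* If no index is of type (U), take $\Sigma=\Sigma_0=X$, with no roots. Otherwise apply Theorem 2.4 to all the $\tau_i$, and let $\partial u_1,\dots,\partial u_m$ be all the resulting local forms.

Let $\lambda$ be the tautological section on the total space of $\Omega_{\overline X}(\log D)$. The equation $\prod_j(\lambda-\partial u_j)=0$, taken in the symmetric algebra, has globally defined coefficients. It defines a closed subset $\mathcal S$, which is finite over $\overline X$ because each linear fibre coordinate satisfies a monic equation on it. Wherever the $\partial u_j$ are defined, $\mathcal S$ is the union of their graphs.

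Let $\overline\Sigma_0$ be the normalization of $\overline X$ in the Galois extension generated by the function fields of the dominant components of $\mathcal S$. The $\overline X$-morphisms $\eta:\overline\Sigma_0\to\mathcal S$ are finitely many sections of the pull-back of $\Omega_{\overline X}(\log D)$. Locally they are the $\partial u_j$, and the Galois group permutes them faithfully. If $\gamma\ne1$ fixes a point, choose $\eta$ with $\eta\circ\gamma\ne\eta$. Then $\eta\circ\gamma-\eta$ vanishes at that point.

Let $\Sigma_0$ be the preimage of $X$, and let $\Sigma$ be a desingularization of it. Taking the non-zero differences $\eta-\eta'$ as roots gives Property 4.1(3).

*Step 4. Positivity of the spectral cover.* Let $F$ be a positive-dimensional component of a very general fibre of a morphism defined on a smooth modification of $\Sigma$. The image $\Upsilon$ of $\pi_1(F)$ in $\pi_1(X)$ is virtually normal, and $\varrho(\Upsilon)$ is infinite by bigness. Hence
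$$\varrho_i(\Upsilon)\text{ is Zariski dense in }G_i\text{ for some }i.\tag{6.1}$$

Suppose that $(q\circ p,a)$ is not generically finite, and apply (6.1) to its fibres. By Step 2, the index $i$ is of type (U). Let $u$ be the pluriharmonic map of $\tau_i$, pulled back to the universal cover of $\Sigma$.

The forms $\eta$ are logarithmic, so they vanish on the fibres of $a$. Thus the derivative of $u$ along the fibres of $(q\circ p,a)$ vanishes almost everywhere. Near any point of a general fibre, this morphism is a product projection. Since $u$ is locally Lipschitz, Fubini's theorem and continuity show that $u$ is constant on each connected lift of $F$. So $\tau_i(\Upsilon)$ fixes a point of the building and is bounded. This contradicts (U), and therefore $(q\circ p,a)$ is generically finite.

If $\Sigma$ were not of log general type, Lemma 2.2 would give a fibre $F$ with abelian fundamental group, contrary to (6.1). This proves Property 4.1(2).

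Finally, if $f:\mathbb C\to X$ is non-constant, then $f(e^{1/z})$ does not extend across the origin. So $Z$ contains every entire curve, and Theorem A is proved. ∎
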